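\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{example}{Example}
\newcommand{\indep}{\perp\!\!\!\perp}
\newcommand{\M}{\mathcal M}
\newcommand{\I}{\mathcal I}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\logit}{logit}

\title{\bf Double Negative Control Inference in Test-Negative Design Studies without a Rare Disease Assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Test-negative design (TND) studies of vaccine effectiveness are exposed to both unmeasured confounding and selection bias. A negative control exposure and a negative control outcome (NCO) can be used to address the two together, but the existing method recovers the causal risk ratio only approximately, and only for a rare infection. In this paper, we show that the risk ratio can be identified exactly at any prevalence, provided the NCO predicts infection in a way that it does not predict testing. Our approach adds a term for the test-positive subjects to the equation for the treatment confounding bridge function. It allows vaccination to affect testing, and it allows the vaccine effect to vary with the latent confounder. For categorical variables we find how rich the NCO must be. If the confounder has $K\ge2$ levels and the NCO affects testing through $J$ categories, the number of NCO levels necessary and sufficient for generic identification is $K+J$, $K+\max(K,J)$ or $2K+J$, according to how much effect homogeneity is assumed. When the NCO does not predict infection, exact identification is impossible and we derive the sharp identified set. We also show that, under a constant risk ratio, fitting the bridge function among cases gives the best possible error bound, however weak the proxies are.
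\end{abstract}

\section{Introduction}

\subsection{Test-negative designs and double negative controls}

A test-negative design (TND) study enrolls patients who present for testing and compares the vaccination histories of those who test positive and negative \citep{jackson2013}. Traits such as healthcare seeking behavior are rarely recorded, yet they affect vaccination, infection and testing alike. They therefore confound estimates of vaccine effectiveness (VE) and also bias the selected sample \citep{sullivan2016}.

\citet{li2022a} addressed both problems with a negative control exposure (NCE) and a negative control outcome (NCO), building on \citet{miao2018} and \citet{cui2024}. Assuming a constant risk ratio (RR) across latent strata and no direct effect of vaccination on testing, they expressed the causal RR through a treatment confounding bridge function (their Theorem~1). This function is defined in the target population, which is not sampled. Their Theorem~2 shows that, if all infection risks are at most $\delta$, it solves an equation among the controls up to a factor $(1-\delta)^{\pm3}$. A bound on the bias of the RR then requires a continuity condition on an inverse operator. The resulting confidence intervals are guaranteed to be valid only if $\delta$ vanishes with the sample size or in special cases such as a null effect.

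\citet{li2022b} later developed doubly robust inference for a constant odds ratio. They chose that scale because the RR appeared to need both a rare outcome and treatment-independent sampling. They also noted that their parameter equals the RR if the chance of becoming a test-negative control is unaffected by vaccination. Conditions of this type are used by \citet{schnitzer2022} and, together with equi-confounding, by \citet{boyer2025}. They describe a different selection mechanism: under treatment-independent sampling, a vaccine that prevents infection must increase the chance of becoming a control. To our knowledge, it has remained open whether the RR can be identified exactly in the setting of \citet{li2022a}.

\subsection{Related methods for case-control data}

Our starting point comes from genetic epidemiology. If two observed risk factors are independent in the population, a case-control sample carries information about absolute risk \citep{chatterjee2005,chen2011}, sometimes only up to a pair of solutions \citep{luo2015}. If the two factors act multiplicatively, they remain independent among cases \citep{piegorsch1994}. Vaccination and an NCO are such a pair, except that they are independent only within strata that we cannot observe, and each stratum has its own unknown sampling fractions.

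We also borrow the use of eigenvalues to recover latent quantities from proxies \citep{hu2008,kuroki2014} and the notion of generic identification \citep{allman2009}. Converting an odds ratio into a value or a bound for the RR is well understood without proxies \citep{zhang1998,king2002,jun2020}.

\subsection{Outline}

Section~\ref{sec:prelim} sets out the model. Section~\ref{sec:exact} replaces the approximate equation of \citet{li2022a} with an exact one and identifies the RR (Theorem~\ref{thm:exact}). Section~\ref{sec:threshold} gives the necessary and sufficient number of NCO levels (Theorem~\ref{thm:threshold}). Section~\ref{sec:cases} gives optimal bounds for settings where exact identification fails (Theorems~\ref{thm:case} and~\ref{thm:sharp}), and Section~\ref{sec:est} covers estimation. A numerical illustration and a discussion follow in Sections~\ref{sec:num} and~\ref{sec:disc}. Proofs are in the Appendix.

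\section{Method}

\subsection{Preliminary: the model and the causal risk ratio}\label{sec:prelim}

Let $A$, $Y$ and $S$ be the indicators of vaccination, infection and selection into the study, and let $Y(a)$ be the potential infection status. Let $X$ and $U$ be the measured and unmeasured confounders, $Z$ the NCE and $W$ the NCO. We observe $(A,Y,Z,W,X)$ given $S=1$, and we write $E_s$ for expectation given $S=1$. Let $D$ be a known function of $W$ that collects everything in $W$ that may directly affect testing. Thus $D$ is constant if the NCO has no such effect, and $D=W$ if its effect is unrestricted.

\begin{assumption}[Causal model]\label{a:causal}
For $a=0,1$: (a) $Y=Y(A)$; (b) $A\indep Y(a)\mid D,U,X$; (c) $P(A=a\mid U,X)>0$ almost surely, and $0<E[Y(a)]<1$.
\end{assumption}

\begin{assumption}[Negative controls]\label{a:nc}
$W\indep A\mid U,X$ and $Z\indep(W,Y)\mid A,U,X$.
\end{assumption}

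\begin{assumption}[Selection]\label{a:sel}
For unknown positive functions $s$, $\sigma_0$ and $\sigma_1$,
\[
P(S=1\mid A,Z,W,Y,U,X)=s(A,U,X)\,\sigma_Y(D,U,X),
\]
and the product takes values in $[c,1]$ for some $c>0$.
\end{assumption}

Assumption~\ref{a:nc} lets $W$ affect infection. Taking $s=1$ and $D=W$ in Assumption~\ref{a:sel} gives the selection mechanism in Figure~1(e) of \citet{li2022a}. A nonconstant $s$ allows vaccination to affect testing, as in their Assumption~2$'$. We normalize $E[s(A,U,X)\mid U,X]=1$ and write
\[
g_a=P(Y=1\mid A=a,W,U,X),\qquad \pi_a=P(A=a\mid U,X)\,s(a,U,X),\qquad \lambda=\sigma_0/\sigma_1 .
\]
Then $\pi_0+\pi_1=1$, and $\pi_1$ is the latent propensity score when $s=1$. Our target is
\begin{equation}\label{eq:target}
RR=\frac{E[\sigma_1Y(1)]}{E[\sigma_1Y(0)]},\qquad VE=1-RR .
\end{equation}
Each subject is weighted by the chance of being tested if infected. When $s=1$, this is the usual RR for medically attended infection. We will refer to two optional homogeneity conditions, in which $R$ is a constant:
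\begin{enumerate}[(H1)]
\item $P(Y=1\mid A=1,D,U,X)=R\,P(Y=1\mid A=0,D,U,X)$;
\item $g_1=R\,g_0$.
\end{enumerate}
Condition (H2) implies (H1). Under (H1) the weights cancel, so that $RR=R=E[Y(1)]/E[Y(0)]$, the parameter of \citet{li2022a}. Their Assumption~3 is (H1) when $D$ is constant. It coincides with both conditions when $W\indep Y\mid A,U,X$.

\subsection{Exact identification at any prevalence}\label{sec:exact}

\subsubsection{Treatment confounding and selection bridge functions}

All functions below are taken to be integrable. Following \citet{cui2024} and \citet{li2022a}, we call $q$ a \emph{treatment confounding bridge function} if
\begin{equation}\label{eq:q}
E[q(a,Z,X)\mid A=a,U,X]=1/\pi_a,\qquad a=0,1.
\end{equation}
Such a function balances $W$ between the arms in the population. It need not do so among controls, because the vaccine determines who leaves that group by becoming infected. However, those who leave are represented in the study by the cases. We can restore the balance by adding the cases back with the unknown weight $\lambda$, and the NCE can serve as a proxy for this weight too. We call $t_a$ a \emph{selection bridge function} if
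\begin{equation}\label{eq:t}
E[t_a(A,Z,D,X)\mid A,D,U,X]=\lambda\{I(A=a)/\pi_a-1\}.
\end{equation}

\begin{example}[Existence of the bridge functions]\label{ex:exist}
If $U$ and $Z$ are categorical and the matrices $\{P(z\mid a,u)\}_{z,u}$ have full column rank, then \eqref{eq:q} and \eqref{eq:t} are solvable linear systems. For a continuous example, let $s=1$, let $(U,X)$ be bounded with $U$ scalar, and let $\logit\pi_1$ and $\log\lambda$ be affine in $(U,X)$. Let $Z$ given $(A,U,X)$ be normal, with constant variance and an affine mean that depends on $U$. In each arm, the required conditional means of $q-1$ and $t_a$ have the form $\pm\exp(\text{affine in }U,X)$. By the normal moment generating function, there are solutions of the form $\pm\exp(\text{affine in }Z,X)$.
\end{example}

\subsubsection{Identification of the bridge function from cases and controls}

Consider the observed-data equations
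\begin{equation}\label{eq:obs}
E_s\big[(1-Y)\{I(A=a)q(a,Z,X)-1\}+Y\,t_a(A,Z,D,X)\ \big|\ W,X\big]=0,\qquad a=0,1.
\end{equation}
Setting $t_a=0$ gives the approximate equation of \citet{li2022a}. The next condition ensures that the two terms of \eqref{eq:obs} can be told apart.

\begin{assumption}[The NCO separates confounding from infection risk]\label{a:complete}
If $\alpha(U,X)$, $\gamma_0(D,U,X)$ and $\gamma_1(D,U,X)$ satisfy $E[\sigma_0\alpha+\gamma_0g_0+\gamma_1g_1\mid W,X]=0$, then $\alpha=0$ almost surely.
\end{assumption}

With $\gamma_0=\gamma_1=0$ this is a standard completeness condition. The additional requirement is that infection risk varies with $W$ given $(D,U,X)$. The assumption is unchanged if $g_0$ and $g_1$ are multiplied by a positive constant, so it does not restrict the prevalence.

\begin{example}[A proxy and a risk factor]\label{ex:complete}
Let $D$ be constant and $W=(W_1,V)$. Let $W_1$ be a complete proxy, meaning that $E[\phi(U,X)\mid W_1,X]=0$ implies $\phi=0$. Let $V$ be categorical with $P(V=v\mid U,X)>0$ and $V\indep W_1\mid U,X$, and let $g_a$ depend on $W$ only through $V$. A susceptibility genotype unknown to the subject is a candidate for $V$. Applying completeness for each $v$, the equation in Assumption~\ref{a:complete} gives
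\[
\sigma_0\alpha+\gamma_0g_0(v,U,X)+\gamma_1g_1(v,U,X)=0\quad\text{for all }v.
\]
Hence Assumption~\ref{a:complete} holds if, almost surely, no linear combination of $g_0(\cdot,U,X)$ and $g_1(\cdot,U,X)$ is identically one. If $g_1=R(U,X)g_0$, a binary $V$ that changes the risk in each stratum is enough. If $\logit g_a=\beta(U,X)a+\eta(V,U,X)$, three distinct values of $\eta$ in each stratum are enough, because $\gamma_0g_0+\gamma_1g_1=1$ is a nontrivial equation of degree at most two in $e^\eta$.
\end{example}

\begin{theorem}[Exact identification]\label{thm:exact}
Suppose Assumptions~\ref{a:causal}--\ref{a:sel} hold.
\begin{enumerate}[(a)]
\item Any bridge functions satisfying \eqref{eq:q} and \eqref{eq:t} solve \eqref{eq:obs}.
\item Under Assumption~\ref{a:complete}, every solution $(q,t_0,t_1)$ of \eqref{eq:obs} satisfies \eqref{eq:q}.
\item For every $q$ satisfying \eqref{eq:q},
\begin{equation}\label{eq:rr}
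RR=\frac{E_s[q(1,Z,X)AY]}{E_s[q(0,Z,X)(1-A)Y]}.
\end{equation}
\end{enumerate}
In particular, $RR$ is identified by \eqref{eq:obs} and \eqref{eq:rr} if Assumption~\ref{a:complete} holds and \eqref{eq:obs} has a solution. It is also identified if the bridge functions exist and all solutions of \eqref{eq:obs} share the same $q$.
\end{theorem}

We prove Theorem~\ref{thm:exact} in Appendix~\ref{app:exact}. Part (c) is a direct extension of Theorem~1 of \citet{li2022a}, while parts (a) and (b) take the place of their Theorem~2. The theorem assumes neither a rare infection, nor a homogeneous effect, nor treatment-independent sampling. In exchange, it asks more of the NCO. We next determine how much more is necessary.

\subsection{How many NCO levels are needed}\label{sec:threshold}

We now work within one level of $X$ and let all variables be categorical. Suppose that $U$ has $K\ge2$ levels, $W$ has $L$ levels and $D$ has $J$ levels. Let $\M_0$ be the set of laws that satisfy Assumptions~\ref{a:causal}--\ref{a:sel}, give positive probability to every value of $(U,A,Z,W,Y)$, and have matrices $\{P(z\mid a,u)\}_{z,u}$ of full column rank. Let $\M_1$ and $\M_2$ be the submodels satisfying (H1) and (H2).

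The \emph{identified set} in $\M_i$ consists of the values of $RR$ over all laws in $\M_i$ with the given observed distribution. These competing laws may have any number of latent levels, so $K$ need not be known. ``Almost every law'' refers to Lebesgue measure on the parameters of $\M_i$, which are listed in Appendix~\ref{app:param}.

\begin{theorem}[Sharp thresholds]\label{thm:threshold}
Let
\[
L_0=2K+J,\qquad L_1=K+\max(K,J),\qquad L_2=K+J .
\]
For $i=0,1,2$, the causal risk ratio is identified at almost every law in $\M_i$ if and only if $L\ge L_i$. When $L<L_i$, the identified set contains an open interval at almost every law, except possibly for $i=0$ and $L=L_0-1$. In that case identification fails on a nonempty open set of laws.
\end{theorem}

The proof is in Appendix~\ref{app:threshold}. It uses more than the linear equations \eqref{eq:obs}: within a latent stratum, the same weight $\lambda$ must restore the cases in both arms.

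For example, take the constant RR model of \citet{li2022a} with an NCO that does not affect testing, so that $J=1$. Their approximation uses $K$ levels of the NCO, and exact identification needs $2K$. It needs only $K+1$ if the NCO does not modify the RR, and $2K+1$ if homogeneity is dropped. For a binary confounder these numbers are four, three and five. At the other extreme, $D=W$ gives $J=L$, and no number of levels suffices. Some restriction on how the NCO affects testing is therefore unavoidable.

Without homogeneity, the same number of levels identifies absolute risks. It also shows why the weights in \eqref{eq:target} cannot be removed.

\begin{corollary}[Absolute risks and the unweighted risk ratio]\label{cor:abs}
Let $L\ge2K+J$. At almost every law in $\M_0$, the set of latent risk profiles $\{(g_a(w,u))_{a,w}:u=1,\dots,K\}$ is identified. The identified set for $E[Y(1)]/E[Y(0)]$ is the open interval between the smallest and largest causal risk ratios in the strata of $(U,D)$.
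\end{corollary}

\subsection{Optimal bounds from a bridge function fitted among cases}\label{sec:cases}

An investigator may be unwilling to restrict $D$, or may have no NCO that predicts infection. We return to general variables and ask what can then be learned from a bound $g_0,g_1\le\delta$, where $0<\delta<1$ need not be small.

Under (H2), $W$ and $A$ are independent given $(U,X)$ among the selected cases. This suggests solving
\begin{equation}\label{eq:case}
E_s[(1-A)\rho(Z,X)-A\mid W,X,Y=1]=0
\end{equation}
and applying the solution to the controls. For a bounded function $b(W,X)$, define
\[
\theta(b)=\frac{E_s[(1-Y)(1-A)\rho(Z,X)\,b(W,X)]}{E_s[(1-Y)A\,b(W,X)]}.
\]
Also define $\I_\delta(1)=\{1\}$ and
\[
\I_\delta(\theta)=\Big(\theta,\ \frac{\theta}{1-\delta+\delta\theta}\Big]\quad\text{if }\theta<1,\qquad
\I_\delta(\theta)=\big[(1-\delta)\theta+\delta,\ \theta\big)\quad\text{if }\theta>1 .
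\]

\begin{theorem}[Bridge function fitted among cases]\label{thm:case}
Suppose that Assumptions~\ref{a:causal}--\ref{a:sel} and (H2) hold, that \eqref{eq:q} has a solution, and that the solution of \eqref{eq:case} is almost surely unique given $A=0$.
\begin{enumerate}[(a)]
\item If $g_0,g_1\le\delta$, then $RR\in\I_\delta\{\theta(1)\}$. In particular, $|\log\theta(1)-\log RR|\le-\log(1-\delta)$.
\item If $E[b\,g_0\mid D,U,X]=0$ and $E_s[(1-Y)Ab]\ne0$, then $RR=\theta(b)$.
\item Suppose that $E_s[\phi(D,U,X)\mid A=1,Y=1,Z,D,X]=0$ implies $\phi=0$ among vaccinated cases. Then the first condition in (b) is equivalent to the observable condition $E_s[b\mid A=1,Y=1,Z,D,X]=0$.
\end{enumerate}
\end{theorem}

Part (a) allows $D=W$. The corresponding bound in \citet{li2022a} is $-2\log\{1-\eta(\delta)\}$, where $\eta$ is an unknown modulus of continuity of an inverse operator. Part (a) uses (H2) in place of that continuity condition, and its bound does not depend on the strength of the proxies. Parts (b) and (c) give a closed form for exact identification under (H2).

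The next result shows that part (a) cannot be improved. In the categorical setting, let $M_{ay}$ be the observed matrix with entries $P(A=a,Y=y,Z=z,W=w\mid S=1)$, with rows indexed by $z$. A superscript $+$ denotes the Moore--Penrose inverse.

\begin{theorem}[Sharp identified set when the NCO is not a risk factor]\label{thm:sharp}
Consider the submodel of $\M_2$ in which $W\indep Y\mid A,U$ and $g_0,g_1\le\delta$. Suppose that $Z$ has $K$ levels and that each $M_{ay}$ has rank $K$. Then the eigenvalues $\theta_1,\dots,\theta_K$ of
\[
(M_{11}M_{01}^+)(M_{10}M_{00}^+)^{-1}
\]
are the odds ratios of the latent strata, and the identified set for $RR$ is $\bigcap_{u=1}^K\I_\delta(\theta_u)$. This set is a single point only if $RR=1$.
\end{theorem}

Both theorems are proved in Appendix~\ref{app:cases}. If the risks do not depend on $U$, then every $\theta_u$ equals $\theta(1)$, and the identified set is the whole interval in Theorem~\ref{thm:case}(a). Such laws exist for every $\delta$ and every value of $\theta(1)$. No method based on the observed distribution can therefore guarantee a shorter interval.

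\subsection{Estimation and inference}\label{sec:est}

Theorem~\ref{thm:exact} changes one step of the algorithm of \citet{li2022a}.

\medskip\noindent\textbf{Algorithm 1.}
\begin{enumerate}[1.]
\item Choose $Z$, $W$ and $D$, and models $q(\cdot;\tau)$ and $t_a(\cdot;\tau)$. Choose vector functions $m_0(W,X)$ and $m_1(W,X)$ whose dimensions sum to that of $\tau$.
\item Obtain $\widehat\tau$ by setting to zero the sample means of
\[
m_a(W,X)\big[(1-Y)\{I(A=a)q(a,Z,X;\tau)-1\}+Yt_a(A,Z,D,X;\tau)\big],\qquad a=0,1.
\]
\item Obtain $\widehat\beta$ by setting to zero the sample mean of $(-1)^{1-A}q(A,Z,X;\widehat\tau)Ye^{-\beta A}$, and report $\widehat{VE}=1-e^{\widehat\beta}$.
\end{enumerate}

Let $\Psi(\beta,\tau)$ stack these estimating functions, and let $\beta_0=\log RR$.

\begin{corollary}\label{cor:clt}
Suppose that Assumptions~\ref{a:causal}--\ref{a:complete} hold, that the $n$ study subjects are independent and identically distributed, and that the models solve \eqref{eq:obs} at $\tau_0$. Then $E_s[\Psi(\beta_0,\tau_0)]=0$. Suppose further that this is the only root in a compact convex parameter set and lies in its interior. Let $\Psi$ be continuously differentiable in the parameter, with square-integrable envelopes for $\Psi$ and its derivative, and let $\Omega=E_s[\partial\Psi/\partial(\beta,\tau)]$ be nonsingular at the root. Then any sequence of sample roots in that set satisfies
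\[
\sqrt n\,(\widehat\beta-\beta_0,\widehat\tau-\tau_0)\rightsquigarrow N\big(0,\ \Omega^{-1}E_s[\Psi\Psi^T]\Omega^{-T}\big).
\]
\end{corollary}

The first claim is Theorem~\ref{thm:exact}(b) and (c). The second is the standard consistency and asymptotic normality of Z-estimators \citep[Theorems~5.9 and~5.21]{vdv1998}. The limit is centered at the causal parameter for a fixed prevalence. If $t_a$ is not unique, as can happen under (H2), its model must be restricted so that $\tau_0$ is unique.

\section{Numerical Illustration}\label{sec:num}

We compare the population values of the methods in an example that can be solved by hand. Let $U$ and $A$ be fair coins, and let $W$ take the values $0,1,2$ with probabilities $\frac12,\frac14,\frac14$, all three independent. Let $Z=U$, and let selection depend only on $Y$. For $\delta\le\frac12$ and $0<R<1$, set $g_1=Rg_0$ and
\[
g_0(\cdot,u=0)=(\delta^2,\,2\delta^2,\,0),\qquad g_0(\cdot,u=1)=(0,\,\delta,\,\delta).
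\]

The method of \citet{li2022a} applies with the binary NCO $W'=I(W\ge1)$, for which all of their Assumptions~1--8 hold. Write $\bar R=(1+R)/2$, and write their fitted bridge function as $2x_a(z)$. Their equations at $W'=0$ and $W'=1$ are
\begin{align*}
x_a(0)(1-R^a\delta^2)+x_a(1)&=2-\bar R\delta^2,\\
x_a(0)(1-R^a\delta^2)+x_a(1)(1-R^a\delta)&=2-\bar R\delta^2-\bar R\delta .
\end{align*}
Hence $x_a(1)=\bar R/R^a$ and $x_a(0)=(2-\bar R\delta^2-\bar R/R^a)/(1-R^a\delta^2)$. Their estimator of the RR converges to
\[
\frac{\bar R+2\delta R\,x_1(0)}{\bar R+2\delta\,x_0(0)},
\]
which tends to one as $\delta\to0$, whatever the value of $R$.

In contrast, \eqref{eq:case} has the unique solution $\rho=R$, with either $W$ or $W'$. This gives $\theta(1)=R(1-\bar g)/(1-R\bar g)$, where $\bar g=\delta^2/2+\delta/4$. The function $b=(1,-1,1)$ of the three-level NCO satisfies the conditions of Theorem~\ref{thm:case}(b). Table~\ref{tab} reports the results.

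\begin{table}[ht]
\centering
\caption{Population values of VE (\%) when the true VE is 80\%.}\label{tab}
\medskip
\begin{tabular}{cccc}
\hline
$\delta$ & Fitted among controls & Theorem~\ref{thm:case}(a) & Theorem~\ref{thm:case}(b)\\
\hline
0.40 & 77.26 & 74.53 to 82.99 & 80\\
0.10 & 36.52 & 78.77 to 80.48 & 80\\
0.01 & 5.10 & 79.88 to 80.04 & 80\\
\hline
\end{tabular}
\end{table}

The example is deliberately unfavorable to fitting among controls, where $Z$ and $W$ are associated only through conditioning on $Y=0$. It does not contradict the bias bound of \citet{li2022a}, because their continuity condition does not hold uniformly in $\delta$ here. It shows that a rare infection does not by itself make the bias small.

\section{Discussion}\label{sec:disc}

The rare disease assumption cannot simply be deleted from double negative control inference in a TND. Point identification of the RR fails if the NCO does not predict infection, and it fails generically if the effect of the NCO on testing is unrestricted. It is restored, at any prevalence, by enough variation in the NCO that affects infection but not testing. Theorem~\ref{thm:threshold} states how much is enough in the categorical model. This gives a reason to record risk factors for infection that subjects do not know about or act upon.

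Our results have limitations. For continuous confounders, Assumption~\ref{a:complete} is sufficient, and we do not claim that it is necessary. The thresholds are generic statements, and estimates can be imprecise near the exceptional laws, for instance when the NCO is a weak risk factor. Under (H2), the interval in Theorem~\ref{thm:case}(a) remains valid in that situation and can be reported alongside the point estimate. We have not studied efficiency or finite-sample performance, and we have assumed accurate tests and no interference throughout.

\appendix

\section{Proof of Theorem~\ref{thm:exact}}\label{app:exact}

The normalization of $s$ gives $c\le\sigma_y\le1$ and $c\le s\le1/c$. A function is therefore integrable in the population if and only if it is integrable given $S=1$. Also, $E_s[\phi\mid W,X]=0$ if and only if $E[S\phi\mid W,X]=0$.

\begin{lemma}\label{lem:basic}
For integrable $k(A,Z,D,X)$, let $\bar k_a=E[k\mid A=a,D,U,X]$. Then
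\begin{align*}
E[S\,I(A=a)\,Y\,k\mid W,U,X]&=\sigma_1\pi_a\,g_a\,\bar k_a,\\
E[S\,I(A=a)(1-Y)\,k\mid W,U,X]&=\sigma_0\pi_a(1-g_a)\,\bar k_a .
\end{align*}
If $k$ does not involve $D$, then $\bar k_a=E[k\mid A=a,U,X]$.
\end{lemma}

\begin{proof}
By Assumption~\ref{a:sel}, we may replace $S$ with $s(a,U,X)\sigma_Y$. By Assumption~\ref{a:nc}, $P(A=a\mid W,U,X)=P(A=a\mid U,X)$, and the law of $Z$ given $(A,W,Y,U,X)$ is its law given $(A,U,X)$. Multiplying these factors gives the result.
\end{proof}

Fix $a$ and any integrable $q$ and $t_a$. Let $\phi$ be the integrand in \eqref{eq:obs}. For $a'=0,1$, put
\[
r_{a'}=E[I(A=a)q(a,Z,X)-1\mid A=a',U,X],\qquad \bar t_{a'}=E[t_a\mid A=a',D,U,X].
\]
Lemma~\ref{lem:basic} gives
\begin{equation}\label{eq:key}
E[S\phi\mid W,U,X]=\sigma_0\alpha+\gamma_0g_0+\gamma_1g_1,
\end{equation}
where
\[
\alpha=\pi_0r_0+\pi_1r_1=\pi_aE[q(a,Z,X)\mid A=a,U,X]-1,\qquad
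\gamma_{a'}=\pi_{a'}(\sigma_1\bar t_{a'}-\sigma_0r_{a'}).
\]
These functions are integrable because $\pi_{a'}\le P(A=a'\mid U,X)/c$.

(a) Under \eqref{eq:q}, $\alpha=0$ and $r_{a'}=I(a'=a)/\pi_a-1$. Then \eqref{eq:t} says $\bar t_{a'}=\lambda r_{a'}$, so $\gamma_0=\gamma_1=0$. Thus \eqref{eq:key} vanishes, and \eqref{eq:obs} follows.

(b) If \eqref{eq:obs} holds, the right side of \eqref{eq:key} has mean zero given $(W,X)$. Assumption~\ref{a:complete} gives $\alpha=0$, which is \eqref{eq:q}.

(c) By Lemma~\ref{lem:basic} and \eqref{eq:q}, $E[S\,I(A=a)Yq(a,Z,X)]=E[\sigma_1g_a]$. Since $W\indep A\mid D,U,X$, Assumption~\ref{a:causal} gives
\[
E[g_a\mid D,U,X]=P(Y=1\mid A=a,D,U,X)=E[Y(a)\mid D,U,X].
\]
Hence $E[\sigma_1g_a]=E[\sigma_1Y(a)]$, and taking the ratio over $a$ proves \eqref{eq:rr}. \qed

\section{Proof of Theorem~\ref{thm:threshold} and Corollary~\ref{cor:abs}}\label{app:threshold}

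\subsection{Parametrization and two lemmas}\label{app:param}

Define matrices $B_a$, with $K$ columns, and $K\times L$ matrices $F$ and $G_a$ by
\[
B_a(z,u)=\frac{P(u)\pi_a(u)P(z\mid a,u)}{P(S=1)},\quad F(u,w)=P(w\mid u)\sigma_1(D(w),u),\quad G_a(u,w)=F(u,w)g_a(w,u).
\]
A subscript $j$ selects the block of columns with $D(w)=j$. Let $\lambda_{uj}=\sigma_0(j,u)/\sigma_1(j,u)$ and $\Lambda_j=\diag(\lambda_{1j},\dots,\lambda_{Kj})$. Let $C_a$ have blocks $C_{aj}=\Lambda_j(F_j-G_{aj})$. Put $\nu_a=\one^TB_a$, $\nu=\nu_0+\nu_1$ and $h_a=G_a\one$. Then
\begin{equation}\label{eq:tables}
M_{a1}=B_aG_a,\qquad M_{a0}=B_aC_a,\qquad RR=\nu h_1/\nu h_0 .
\end{equation}

Call a tuple $(B_0,B_1,F,G_0,G_1,\lambda)$ \emph{admissible} if $B_a$, $G_a$, $C_a$ and $\lambda$ have positive entries and each $B_a$ has full column rank. Admissible tuples form an open set. Each of them comes from a law in $\M_0$ with $s=1$, up to constant factors that affect neither the normalized tables nor $RR$. To see this, take
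\[
P(u)\propto\nu(u),\quad P(a,z\mid u)=\frac{B_a(z,u)}{\nu(u)},\quad P(w\mid u)=\frac{F(u,w)}{(F\one)_u},\quad g_a(w,u)=\frac{G_a(u,w)}{F(u,w)},
\]
with $\sigma_1(j,u)=\epsilon(F\one)_u$ and $\sigma_0=\lambda\sigma_1$ for a small $\epsilon>0$. We may therefore work with tuples and unnormalized tables.

Let $N$ be the $L\times J$ matrix with entries $I\{D(w)=j\}$. Model $\M_1$ is defined by $G_1N=RG_0N$, and $\M_2$ by $G_1=RG_0$. On $\M_0$ we use Lebesgue measure. On $\M_1$ and $\M_2$ we use Lebesgue measure for $R$ and, given $R$, Lebesgue measure on the linear space defined by the constraint. The sets of laws at which our conclusions fail are semialgebraic, hence measurable, so Fubini's theorem applies to them.

Let $\Gamma=G_0N$ and $m=\min(K,J)$ in $\M_1$. Let $\Gamma=I_K$ and $m=K$ in $\M_2$. Let $m=0$ in $\M_0$. In all three models,
\[
L_i=2K+J-m .
\]
Put $\Delta=G_1-G_0$, and let $\Delta_{uj}$ be row $u$ of $\Delta_j$. In each model, with $R\ne1$ fixed where it is present, each of $G_0$, $G_1$ and $\Delta$ is a linear map from the parameter space onto the $K\times L$ matrices. After removing a null set, we may thus assume the following: $G_0$ and $G_1$ have full rank; every $\Delta_{uj}$ is nonzero; each $\Lambda_j$ has distinct diagonal entries; and, in $\M_1$ and $\M_2$, $R\ne1$ and $\rank\Gamma=m$.

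For row vectors $x,y\in\mathbb R^K$ and $\ell\in\mathbb R^J$, consider the $L$ equations
\begin{equation}\label{eq:row}
x(C_{1j}+\ell_jG_{1j})-y(C_{0j}+\ell_jG_{0j})=0,\qquad j=1,\dots,J.
\end{equation}
With $d=x-y$, they can be written as
\begin{equation}\label{eq:row2}
d\Lambda_jF_j+x(\ell_jI-\Lambda_j)G_{1j}-y(\ell_jI-\Lambda_j)G_{0j}=0 .
\end{equation}
They have $K$ \emph{trivial solutions} $(e_u,e_u,(\lambda_{uj})_j)$, where $e_u$ is the $u$th coordinate vector. In $\M_1$ and $\M_2$ we also consider
\begin{equation}\label{eq:hom}
(Rx-R'y)\Gamma=0 .
\end{equation}

\begin{lemma}[Observationally equivalent laws]\label{lem:equiv}
\hfill
\begin{enumerate}[(a)]
\item Let $L\ge K$, and let a primed admissible tuple with $K'$ latent levels give the same tables. Then there are $K'\times K$ matrices $V_a$ of rank $K$ with $B_a=B_a'V_a$, $G_a'=V_aG_a$ and $C_a'=V_aC_a$. For each $v$, the $v$th rows $x$ of $V_1$, $y$ of $V_0$ and $\ell$ of $\lambda'$ solve \eqref{eq:row}. If both tuples are in $\M_1$, or both in $\M_2$, these rows also solve \eqref{eq:hom}.
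\item Conversely, take $K$ solutions of \eqref{eq:row} whose vectors $x$ and $y$ form the rows of invertible matrices $V_1$ and $V_0$. The same formulas define a tuple with the same tables. It is admissible if, for each $u$, the $u$th solution is close enough to the $u$th trivial solution. If all rows solve \eqref{eq:hom}, it satisfies the homogeneity constraint with ratio $R'$. With $T=V_0^{-1}V_1$, its risk ratio is
\begin{equation}\label{eq:rrprime}
RR'=\frac{\nu_1h_1+\nu_0Th_1}{\nu_0h_0+\nu_1T^{-1}h_0}.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Since $G_aG_a^+=I_K$, the equality $B_aG_a=B_a'G_a'$ gives $B_a=B_a'V_a$ with $V_a=G_a'G_a^+$. This matrix has rank $K$ because $B_a$ does. As $B_a'$ has full column rank, \eqref{eq:tables} gives $G_a'=V_aG_a$ and $C_a'=V_aC_a$. The matrix $C'_{aj}+\Lambda_j'G'_{aj}=\Lambda_j'F_j'$ is the same for both values of $a$, and this statement, read row by row, is \eqref{eq:row}. In $\M_1$, $G_1'N=R'G_0'N$ reads $RV_1\Gamma=R'V_0\Gamma$. In $\M_2$, $RV_1G_0=R'V_0G_0$ and $G_0$ has rank $K$.

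(b) Set $B_a'=B_aV_a^{-1}$ and $F_j'=(\Lambda_j')^{-1}V_aC_{aj}+V_aG_{aj}$, which is defined whenever the $\ell_j$ are nonzero. By \eqref{eq:row}, $F_j'$ does not depend on $a$. The tables are unchanged, and admissibility is an open condition. The last two claims follow by substitution.
\end{proof}

\begin{lemma}[Dimension count]\label{lem:dim}
Let $\mathcal T$ be a smooth manifold of dimension $p$. For each $\tau\in\mathcal T$, consider $k$ affine equations in $\xi\in\mathbb R^r$ whose coefficients are smooth in $\tau$ and whose linear part has rank $k$. If $p<k$, the set of $\xi$ that solve the equations for some $\tau$ has measure zero.
\end{lemma}

\begin{proof}
Cover $\mathcal T$ with countably many charts, on each of which a fixed $k\times k$ minor is nonzero. On such a chart, $k$ coordinates of $\xi$ are smooth functions of $\tau$ and the other $r-k$ coordinates. The solutions thus form a smooth image of an open subset of $\mathbb R^{p+r-k}$, and $p+r-k<r$.
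\end{proof}

\subsection{Identification when $L\ge L_i$}

\paragraph{Model $\M_0$.}
Fix all parameters except $F$. Scale $(x,y)$ to unit length. The triples $(x,y,\ell)$ with $d\ne0$ form a manifold of dimension $2K-1+J<L$. For each of them, \eqref{eq:row2} imposes one equation on each column of $F$, with coefficient vector $d\Lambda_j\neq0$. By Lemma~\ref{lem:dim}, for almost every $F$ all solutions have $d=0$. Any equivalent law then has $V_0=V_1=V$, and
\[
\one^T(B_0'+B_1')G_a'\one=\one^T(B_0'+B_1')Vh_a=\nu h_a .
\]
Hence $RR'=RR$.

\paragraph{Models $\M_1$ and $\M_2$.}
Fix $R$, $\lambda$ and $\Gamma$, and suppose that an equivalent law has $R'\ne R$. Each of its rows has $y\Gamma\ne0$, because $yG_0$ is positive. By \eqref{eq:hom}, each row therefore has $d\ne0$. Given $R'$, the solutions of \eqref{eq:hom} are $x=(R'y+\zeta)/R$ with $\zeta\Gamma=0$. Up to scale, the triples $(x,y,\ell)$ satisfying \eqref{eq:hom} thus form a manifold of dimension $2K-m-1+J=L_i-1$. There are two cases.

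\emph{Case 1: two rows have linearly independent vectors $d$.} These two rows and $R'$ range over a manifold of dimension $2L_i-1<2L$. Their equations \eqref{eq:row2} impose two independent equations on each column of $F$. By Lemma~\ref{lem:dim}, this case occurs only on a null set.

\emph{Case 2: all the vectors $d$ are proportional.} Since $\rank V_0=K\ge2$, there are two rows $(x,y,\ell)$ and $(\tilde x,\tilde y,\tilde\ell)$ with $y$ and $\tilde y$ linearly independent. Rescale $(\tilde x,\tilde y)$ so that the two rows have the same $d$. Then $f=x-\tilde x=y-\tilde y$ is nonzero, and \eqref{eq:hom} gives $f\Gamma=0$. This is impossible if $m=K$. We are left with $\M_1$ and $m=J<K$, where $L_1=2K$. Subtracting the two copies of \eqref{eq:row2} eliminates $F$:
\begin{equation}\label{eq:diff}
\{f(\ell_jI-\Lambda_j)+(\ell_j-\tilde\ell_j)\tilde x\}G_{1j}=\{f(\ell_jI-\Lambda_j)+(\ell_j-\tilde\ell_j)\tilde y\}G_{0j}.
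\end{equation}
In no block do both vectors in braces vanish. If they did, their difference $(\ell_j-\tilde\ell_j)d$ would give $\ell_j=\tilde\ell_j$, and then $f(\ell_jI-\Lambda_j)=0$. The entries of $\Lambda_j$ are distinct, so $f$ would be a multiple of a coordinate vector. This contradicts $f\Gamma=0$, as $\Gamma$ has positive entries.

With $G_0N=\Gamma$ and $G_1N=R\Gamma$ fixed, the free coordinates are $F$ and all but one column in each block of $G_0$ and $G_1$. On these $L-J$ columns, \eqref{eq:diff} imposes $L-J$ independent equations that do not involve $F$. Equation \eqref{eq:row2} for the first row imposes $L$ more, which have full rank in $F$. The total is $2L-J\ge4K-J>3K$. The unknowns are $R'$ and the first row, of joint dimension $2K$, the vector $f$, of dimension $K-J$, and $\tilde\ell$, of dimension $J$. Their total dimension is $3K$. By Lemma~\ref{lem:dim}, this case also occurs only on a null set.

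\subsection{Failure of identification when $L<L_i$}

Use $(x,d,\ell)$ as coordinates. At the $u$th trivial solution, the derivative of \eqref{eq:row2} in the direction $(\dot x,\dot d,\dot\ell)$ has blocks
\begin{equation}\label{eq:deriv}
\dot d\,H_j+\dot x(\lambda_{uj}I-\Lambda_j)\Delta_j+\dot\ell_j\Delta_{uj},\qquad H_j=\Lambda_jF_j+(\lambda_{uj}I-\Lambda_j)G_{0j}.
\end{equation}

\begin{lemma}\label{lem:onto}
Let $\mathcal D\subseteq\mathbb R^K$ be a subspace of dimension $k$ that depends only on $G_0$. If $L\le k+K-1+J$, then at almost every law the map \eqref{eq:deriv}, restricted to $\dot d\in\mathcal D$, is onto $\mathbb R^L$.
\end{lemma}

\begin{proof}
The directions $\dot\ell$ give $J$ nonzero vectors with disjoint supports. The directions $\dot x=e_v$, for $v\ne u$, give the $K-1$ vectors with blocks $(\lambda_{uj}-\lambda_{vj})\Delta_{vj}$. Given $\lambda$, these are an invertible linear function of the rows of $\Delta$ other than row $u$. For almost every $\Delta$, the span so far therefore has dimension $\min(L,J+K-1)$. Given all other parameters, $H=(H_j)_j$ is an invertible affine function of $F$. For almost every $F$, the vectors $\dot dH$ with $\dot d\in\mathcal D$ raise the dimension to $\min(L,J+K-1+k)=L$.
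\end{proof}

\paragraph{Models $\M_1$ and $\M_2$.}
Replace $\Gamma$ with $m$ of its columns that are linearly independent, which does not change \eqref{eq:hom}. Take $\mathcal D=\{d:d\Gamma=0\}$, so that $k=K-m$ and $k+K-1+J=L_i-1\ge L$. At $R'=R$, the derivative of \eqref{eq:hom} is $R\dot d\,\Gamma$, which is onto $\mathbb R^m$ and vanishes on $\mathcal D$. By Lemma~\ref{lem:onto}, the joint derivative of \eqref{eq:row} and \eqref{eq:hom} is onto $\mathbb R^{L+m}$ at each trivial solution. For every $R'$ near $R$, the implicit function theorem gives a solution of both equations near each trivial solution. By Lemma~\ref{lem:equiv}(b), every such $R'$ is in the identified set.

\paragraph{Model $\M_0$ with $L\le L_0-2$.}
Take $u=1$ and $\mathcal D=\{d:dh_0=0\}$, so that $k=K-1$ and Lemma~\ref{lem:onto} applies. The derivative \eqref{eq:deriv} is then onto, and its kernel contains a direction with $\dot dh_0=1$. Hence a smooth curve of solutions passes through the first trivial solution in that direction. The curve can be chosen without reference to $B_0$ and $B_1$. Use it as the first row in Lemma~\ref{lem:equiv}(b), and keep the other rows trivial. Then $\dot T=e_1^T\dot d$, and by \eqref{eq:rrprime} the derivative of $\log RR'$ is
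\[
\frac{\nu_0(1)\,\dot dh_1}{\nu h_1}+\frac{\nu_1(1)}{\nu h_0}.
\]
This rational function of $(\nu_0,\nu_1)$ is not identically zero, as is seen by letting $\nu_0(1)\to0$. It is therefore nonzero for almost every $(B_0,B_1)$, and then $RR'$ covers an open interval.

\paragraph{Model $\M_0$ with $L=L_0-1$.}
We construct one law with a second solution and show that the solution persists nearby. Set every $\lambda_{uj}=1$. Since $L>J$, we can choose $g_0(\cdot,1)$ with values in $(\frac15,1)$ that is not constant on some block. Put $g_1(w,1)=\{5g_0(w,1)-1\}/6$, so that $1+g_1(w,1)=\frac56\{1+g_0(w,1)\}$. Then
\[
(x,y,\ell)=\big(e_1,\ \tfrac56e_1,\ (2,\dots,2)\big)
\]
solves \eqref{eq:row}. Use it as the first row in Lemma~\ref{lem:equiv}(b), and keep the other rows trivial. The matrices $V_a$ are positive diagonal, so the new tuple is admissible. We have $T=\diag(\frac65,1,\dots,1)$, so $RR'>RR$ by \eqref{eq:rrprime}.

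At this solution, the image of the derivative of \eqref{eq:row} contains all rows of $F+G_0$ and $F+G_1$. It also contains the $J$ blocks of $e_1(G_1-\frac56G_0)=-e_1F/6$, each extended by zeros. These $J$ vectors and $e_1(F+G_0)$ are linearly independent, by the choice of $g_0(\cdot,1)$. The other $2K-2$ rows of $F+G_0$ and $F+G_1$ can be varied over an open set. Since $J+1+(2K-2)=L$, we can choose them to complete a basis of $\mathbb R^L$. By the implicit function theorem, every nearby tuple has a nearby solution. Admissibility and the inequality $RR'>RR$ persist by continuity. This completes the proof of Theorem~\ref{thm:threshold}. \qed

\subsection{Proof of Corollary~\ref{cor:abs}}

We have shown that, at almost every law, each row of an equivalent law has $x=y$. Equation \eqref{eq:row2} then becomes $x(\ell_jI-\Lambda_j)\Delta_j=0$ for all $j$. If $x$ has at least two nonzero entries, then $x(\ell_jI-\Lambda_j)\ne0$ for every $j$. This imposes $L$ independent equations on $\Delta$, while $(x,\ell)$ has dimension $K-1+J<L$ up to scale. By Lemma~\ref{lem:dim}, at almost every law $x$ must be a multiple of some $e_u$, and then $\ell_j=\lambda_{uj}$ because $\Delta_{uj}\ne0$. Each row of $(F',G_0',G_1')$ is thus a positive multiple of a row of $(F,G_0,G_1)$. Every row occurs, since $\rank V=K$. This identifies the set of risk profiles and the set of stratum risk ratios $(G_1N)_{uj}/(G_0N)_{uj}$, which are distinct at almost every law.

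The ratio $E[Y(1)]/E[Y(0)]$ is the average of the stratum risk ratios with positive weights proportional to $P(U=u,D=j)(G_0N)_{uj}/(FN)_{uj}$. Every positive distribution $P(u,j)$ is compatible with the tables. Indeed, keep $P(a,z\mid u)$, $P(w\mid j,u)$ and $g_a$ as in Appendix~\ref{app:param}, and set $\sigma_1(j,u)=\epsilon\,\nu(u)(FN)_{uj}/P(u,j)$ and $\sigma_0=\lambda\sigma_1$. All positive weights therefore occur. \qed

\section{Proof of Theorems~\ref{thm:case} and~\ref{thm:sharp}}\label{app:cases}

\begin{proof}[Proof of Theorem~\ref{thm:case}]
Let $\rho=R\{q(0,Z,X)-1\}$, so that $E[\rho\mid A=0,U,X]=R\pi_1/\pi_0$. By Lemma~\ref{lem:basic} and (H2),
\[
E[SY(1-A)\rho\mid W,U,X]=\sigma_1\pi_1Rg_0=E[SYA\mid W,U,X].
\]
Thus $\rho$ is the unique solution of \eqref{eq:case}. Applying Lemma~\ref{lem:basic} to the controls gives
\begin{equation}\label{eq:theta}
\theta(b)=R\,\frac{E[\sigma_0\pi_1(1-g_0)b]}{E[\sigma_0\pi_1(1-Rg_0)b]}.
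\end{equation}

(a) Let $\theta=\theta(1)$ and $\bar g=E[\sigma_0\pi_1g_0]/E[\sigma_0\pi_1]$. Both $\bar g$ and $R\bar g$ lie in $(0,\delta]$, and $\theta=R(1-\bar g)/(1-R\bar g)$. Rearranging in two ways,
\[
R=\frac{\theta}{1-\bar g+\bar g\theta},\qquad R=(1-R\bar g)\theta+R\bar g .
\]
The first identity gives $R\in\I_\delta(\theta)$ when $\theta\le1$, and the second when $\theta>1$.

(b) The weight $\sigma_0\pi_1$ is a function of $(D,U,X)$, so both terms involving $g_0$ in \eqref{eq:theta} vanish.

(c) By Assumptions~\ref{a:nc} and~\ref{a:sel} and (H2),
\[
E_s[b\mid A=1,Y=1,Z,D,U,X]=\frac{E[bg_0\mid D,U,X]}{E[g_0\mid D,U,X]}=:\phi(D,U,X).
\]
By the assumed completeness, the observable condition holds if and only if $\phi=0$ wherever $E[g_0\mid D,U,X]>0$. Elsewhere $E[bg_0\mid D,U,X]=0$ automatically.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $P_{ay}=\diag\{P(Y=y\mid A=a,U=u)\}_u$. Since $W\indep Y\mid A,U$, \eqref{eq:tables} becomes $M_{ay}=B_aP_{ay}Q_y$, where $Q_1=F$ and $Q_0$ has blocks $\Lambda_jF_j$. The matrices $B_a$ are invertible and $M_{0y}M_{0y}^+=I_K$. Therefore $M_{1y}M_{0y}^+=B_1P_{1y}P_{0y}^{-1}B_0^{-1}$, and
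\[
(M_{11}M_{01}^+)(M_{10}M_{00}^+)^{-1}=B_1\,P_{11}P_{01}^{-1}P_{00}P_{10}^{-1}\,B_1^{-1}.
\]
The eigenvalues are the stratum odds ratios. By the rank conditions, any equivalent law in the submodel also has $K$ latent levels, so it has the same odds ratios.

Suppose that a stratum has risks $p$ and $R'p$ and odds ratio $\theta_u$. If $\theta_u=1$, then $R'=1$. Otherwise
\begin{equation}\label{eq:p}
p=\frac{R'-\theta_u}{R'(1-\theta_u)},
\end{equation}
and both $p$ and $R'p$ lie in $(0,\delta]$ exactly when $R'\in\I_\delta(\theta_u)$. The identified set is thus contained in the stated intersection.

For the converse we may assume $RR\ne1$. Let $R'$ belong to the intersection, and define the risks $P'_{ay}(u)$ by \eqref{eq:p}. Two positive $2\times2$ tables with the same odds ratio differ by row and column factors. Hence $P_{ay}(u)=\kappa_a(u)\omega_y(u)P'_{ay}(u)$ for some positive $\kappa_a$ and $\omega_y$. Put
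\[
B_a'=B_a\diag(\kappa_a),\qquad F'=\diag(\omega_1)F,\qquad G_a'=P'_{a1}F',\qquad \lambda'_{uj}=\lambda_{uj}\,\omega_0(u)/\omega_1(u).
\]
This tuple is in the submodel, gives the same tables, and has risk ratio $R'$.

Finally, if $RR<1$, then every $\theta_u<RR$ and the intersection contains $(\max_u\theta_u,RR]$. If $RR>1$, it contains $[RR,\min_u\theta_u)$.
\end{proof}

\end{document}
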